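\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|||#1|||_\theta}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{A direct solution of the linearized condensate--normal fluid system near the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: We give a short, self-contained proof of Escobedo's theorem on global classical solutions of the linearized condensate--normal fluid system, in a corrected form. No fundamental solution, Mellin transform or fixed point argument is used. A correction is necessary: the original assertions of unweighted integrability, of Lipschitz regularity on the whole half line, and of a time derivative bounded near $t=0$ are shown to be false. A substitute is proved for each of them, together with the rest of the theorem and uniqueness.

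\section{Introduction}

In a uniform Bose gas slightly below the critical temperature, the normal fluid and the condensate exchange particles through a three wave collision integral (cf.\ \cite{Eck,KD,CE}). Write the density of the normal fluid as $n_0+n_0(1+n_0)x^2u(t,x)$, where $n_0$ is the Bose--Einstein equilibrium and $x>0$ is the rescaled modulus of the momentum, and let $p_c(t)>0$ be the density of the condensate. The terms linear in $u$ give the system studied by Escobedo in \cite{E2},
\begin{align}
\frac{\partial u}{\partial t}&=p_c(t)\,\LL u,\qquad \LL v(x)=\int_0^\infty (v(y)-v(x))M(x,y)\,dy,\label{equ}\\
\frac{dp_c}{dt}&=-p_c(t)\int_0^\infty \LL u(t,x)\,\nu(x)\,dx,\label{eqp}
\end{align}
where $\nu=n_0(1+n_0)x^4=x^4/(4\sinh^2x^2)$ and
\begin{equation}\label{M}
M(x,y)=\Big(\frac1{\sinh|x^2-y^2|}-\frac1{\sinh(x^2+y^2)}\Big)\frac{y^3\sinh x^2}{x^3\sinh y^2}.
\end{equation}

The main theorem of \cite{E2} (we always refer to the text on arXiv) concerns data $u_0\in L^1(0,\infty)$ such that, for some $\theta\in(0,1)$,
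\begin{equation}\label{data}
\tn{u_0}=\sup_{0<x<1}x^\theta|u_0(x)|+\sup_{x>1}|u_0(x)|<\infty .
\end{equation}
It asserts that there is a global solution, bounded for $t\ge\delta>0$, that satisfies the equations almost everywhere and weakly, with pointwise estimates of $\partial_tu$, $\LL u$ and $\partial_xu$. Its conclusions include the following.
\begin{itemize}
\item[(A)] $u\in C([0,\infty);L^1)$, $\|u(t)\|_1\le C_T\|u_0\|_1$ for $t<T$, and $\partial_tu,\LL u\in L^1((0,T);L^1)$.
\item[(B)] For every $t>0$, $u(t)$ is locally Lipschitz on all of $(0,\infty)$, and $\partial_xu$ has a majorant that is locally bounded on $(0,\infty)^2$.
\item[(C)] $\partial_tu$ has an explicit majorant that stays bounded as $t\to0$, locally uniformly in $x$.
\end{itemize}

Our purpose is to give a simple proof of that theorem. It cannot be proved as printed, because (A), (B) and (C) are false. We disprove these three assertions, prove a substitute for each, and prove all the others.

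\subsection{Basic arguments and main results.}

As in \cite{E2}, the change of variables
\begin{equation}\label{tau}
\tau=\int_0^tp_c(s)\,ds,\qquad f(\tau,x)=u(t,x)
\end{equation}
reduces \eqref{equ} to
\begin{equation}\label{eqf}
\partial_\tau f=\LL f .
\end{equation}
In \cite{E2} this is treated as a perturbation of the equation $\partial_\tau f=Lf$ obtained by replacing $\sinh s$ with $s$ in \eqref{M}. The fundamental solution of the latter is constructed and estimated in \cite{E1} by Mellin transform and contour integration. We work directly with \eqref{eqf}, using three facts.
\begin{enumerate}
\item $\LL$ has a positive kernel and is symmetric for the finite measure $d\mu=x^2\nu(x)dx$. This gives weak solutions and a comparison principle.
\item $\LL(x^{-2})=1/(2x)$. This identity leads to a single supersolution that controls both $x\to0$ and $x\to\infty$.
\item In a suitable variable, $x\LL$ is the Fourier multiplier $-\frac12\log(1+\xi^2)$ up to lower order terms. One explicit test function then gives the local regularity and shows that it is optimal.
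\end{enumerate}

Let $L^1_*$ be the space of perturbations of finite mass and energy, with norm
\[
\|v\|_*=\int_0^\infty|v|(1+x^2)\nu\,dx=\int_0^\infty|v|(1+x^{-2})\,d\mu\le C\|v\|_1 .
\]

\begin{theo}\label{T1}
Let $u_0$ be a measurable function satisfying \eqref{data}, and let $p_0>0$. There is a pair $(u,p_c)$ with initial value $(u_0,p_0)$,
\[
u\in C([0,\infty);L^1_*),\qquad p_c\in C([0,\infty))\cap C^1((0,\infty)),
\]
such that $p_c$ is positive and bounded, $u$, $\partial_tu$ and $\LL u$ are continuous on $(0,\infty)^2$, and \eqref{equ}, \eqref{eqp} hold for all $t,x>0$ with absolutely convergent integrals. For all $t>0$, with $\tau$ given by \eqref{tau},
\begin{align}
\|u(t)\|_\infty&\le C\Big(\|u_0\|_{L^\infty(1,\infty)}+\tau^{-\theta}\sup_{0<y<1}y^\theta|u_0(y)|+\|u_0\|_*\Big),\label{Tsup}\\
\|u(t)\|_*&\le e^{\tau/4}\|u_0\|_*,\label{TL1}\\
\|\LL u(t)\|_\infty&\le C\tau^{-1-\theta}\tn{u_0}.\label{Tdt}
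\end{align}
Near each $x>0$, $u(t)$ is H\"older continuous of every order less than $\min(1,\tau/x)$. It is $C^1$ on $(0,\tau)$, and for every $\gamma\in(0,1)$,
\begin{equation}\label{Tdx}
|\partial_xu(t,x)|\le C_\gamma\,\frac{\tau}{(\tau-x)^{1+\theta}}\big(x^{\gamma-1}\tau^{-\gamma}+x\big)\tn{u_0},\qquad 0<x<\tau .
\end{equation}
For every $\varphi\in L^1(0,\infty)$, the map $t\mapsto\int\varphi\,u(t)\,dx$ is $C^1$ on $(0,\infty)$, with derivative $p_c(t)\int\varphi\,\LL u(t)\,dx$.

The solution is unique among the pairs in which $u$ is admissible (Section \ref{Scomp}) and $p_c$ is positive, continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$.
\end{theo}

\begin{cor}\label{C1}
The energy $\int u(t)\,d\mu$ and the mass $p_c(t)+\int u(t)\nu\,dx$ are constant in time.
\end{cor}

The function $u$ is obtained through \eqref{tau} from the unique admissible solution $f$ of \eqref{eqf} with $f(0)=u_0$, which exists for all $\tau>0$. The next result gives the counterexamples.

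\begin{theo}\label{T2}
(i) If $u_0\ge0$ is not almost everywhere zero, then $\inf_{x>0}f(\tau,x)>0$ for every $\tau>0$. In particular $f(\tau)\notin L^1(0,\infty)$.

(ii) Let $u_0=\one_{(0,x_0)}$. For $0<\tau<x_0$, $f(\tau)$ is not H\"older continuous at $x_0$ of any order greater than $\tau/x_0$. Moreover $\partial_xf(\tau,x_0)\to-\infty$ as $\tau\downarrow x_0$.

(iii) For the same $u_0$, the function $\tau\mapsto\|\partial_\tau f(\tau)\|_{L^\infty(x_0/2,2x_0)}$ is not integrable at $\tau=0$.
\end{theo}

\subsection{Some remarks.}

\subsubsection{On the statement in \cite{E2}.}

A function $u$ with the properties listed in \cite{E2} is admissible. By Lemma \ref{Lcomp} it equals $f(\tau)$ as long as $p_c$ is positive. Hence, for $u_0=\one_{(0,1)}$ and any $p_c(0)>0$, the three parts of Theorem \ref{T2} contradict (A), (B) and (C) respectively, for any such solution and not only for ours.

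The failure of (A) comes from large momenta. By \eqref{Mlow} below, $\int_0^{x/2}M(x,y)dy\ge x/32$, while the same integral for the kernel of $L$ is a multiple of $1/x$. So $\LL-L$ is not bounded on $L^\infty$, contrary to \cite[Section 2]{E2}.

Assertion (A) is replaced by \eqref{TL1} and the continuity in $L^1_*$. In particular $u\in C([0,\infty);L^1(0,R))$ and $\|u(t)\|_{L^1(0,R)}\le C_{T,R}\|u_0\|_1$ for $t<T$ and every $R$. Assertion (B) is replaced by \eqref{Tdx}. In every region $x\le k\tau$ with $k<1$, this is at least as strong, up to constants, as the gradient bound of \cite{E2}. By Theorem \ref{T2}(ii), the gradient may blow up at $x=\tau$. Assertion (C) is replaced by \eqref{Tdt}, which bounds $\LL u$ and $\partial_tu$ on all of $(\delta,\infty)\times(0,\infty)$.

Our estimates are written in terms of $\tau$ so that the constants do not depend on $p_0$, which is not specified in \cite{E2}. If $p_0$ is large, then $p_c\ge1$ by \eqref{q}, so $\tau\ge t$ and \eqref{Tsup} gives the $L^\infty$ bound of \cite{E2} literally. The factor $p_c$ in the weak formulation is omitted in \cite{E2}.

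\subsubsection{Related work.}

The change of time and the use of the symmetry of $\LL$ for comparison are taken from \cite{E2}. A gain of regularity proportional to time was found for the fundamental solution in \cite{E1} (where the Mellin symbol is that of $2L$, so the orders are twice ours). Bandyopadhyay and Lukkarinen \cite{BL} construct the semigroup in $L^2(\mu)$, prove a spectral gap, and show that the regularity of H\"older data improves for some finite time. They use a logarithmic variable close to ours and point out the analogy with the multiplier $\log(1+\xi^2)$. Freezing of coefficients is used in \cite{E3} to obtain local Sobolev estimates for the homogeneous equation. The other tools below are classical: Kato's inequality, the Littlewood--Paley decomposition, Doeblin's argument with a Lyapunov function, and a two point maximum principle. No result of the papers just quoted is used.

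\section{The operator $\LL$.}

Throughout, $X=x^2$, $Y=y^2$ and
\[
V(x)=x+\frac1x .
\]
Note that $V\in L^2(\mu)$. Since $\sinh(X+Y)\sinh(X-Y)=\sinh^2X-\sinh^2Y$,
\begin{equation}\label{M2}
M(x,y)=\frac{2y^3}{x^3}\,\frac{\sinh^2X\,\coth\max(X,Y)}{|\sinh^2X-\sinh^2Y|}.
\end{equation}
It follows that
\begin{align}
&M(x,y)\ge 2(y/x)^3\coth X\quad\text{for }y<x,\label{Mlow}\\
&M(\cdot,y)\text{ is increasing on }(0,y)\text{ and decreasing on }(y,\infty).\label{Mmon}
\end{align}

\subsection{The local structure.}

Let $z=\log\sinh^2X\in\RR$ and $w=\log\sinh^2Y$. A function of $x$ is also regarded as a function of $z$, with the same name. We have $\partial_z=\frac12\tanh X\,\partial_X$ and $x\partial_x=4X\coth X\,\partial_z$. Put $Z=X\tanh X=\partial_z(X^2)$. Then \eqref{M2} becomes
\begin{equation}\label{kappa}
xM(x,y)\,dy=\kappa(z,w)\,dw,\qquad
\kappa(z,w)=\frac1{2|e^{w-z}-1|}\times
\begin{cases}X(w)/X(z),&w>z,\\ Z(w)/Z(z),&w<z.\end{cases}
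\end{equation}
The functions
\begin{equation}\label{logs}
\partial_z\log X=\frac{\tanh X}{2X}\in\Big(0,\frac12\Big),\qquad
\partial_z\log Z=\frac{\tanh X}{2X}+\frac1{2\cosh^2X}\in(0,1)
\end{equation}
have bounded $z$-derivatives of all orders. Writing $h=w-z$, we obtain two properties.
\begin{itemize}
\item[(K1)] On each of the strips $0\le\pm h\le1$, the function $2|h|\kappa(z,z+h)$ is smooth and bounded with all its derivatives, and it equals $1$ at $h=0$.
\item[(K2)] For $|w-z|\ge1$, $|\partial_z\kappa|+|\partial_z^2\kappa|\le C\kappa$. Moreover $\int_{|w-z|\ge1}\kappa\,dw=X/2+O(1)$.
\end{itemize}
For the last formula, use $X(w)/X(z)\le e^{h/2}$ when $h>0$, $Z(w)/Z(z)\le1$ when $h<0$, and $\int_{-\infty}^zZ(w)dw/Z(z)=X\coth X$.

Let $\Lip$ be the space of bounded Lipschitz functions of $z$. By (K1) and (K2),
\begin{equation}\label{basic}
\int_0^\infty|\varphi(y)-\varphi(x)|M(x,y)\,dy\le CV(x)\big(\|\varphi\|_\infty+\|\partial_z\varphi\|_\infty\big),\qquad\varphi\in\Lip .
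\end{equation}
If $v$ is locally H\"older continuous and $|v|\le CV$, the integral $\LL v$ converges absolutely, locally uniformly in $x$. For such $v$ and compactly supported $\varphi\in\Lip$,
\begin{equation}\label{sym}
\int\varphi\,\LL v\,d\mu=\int v\,\LL\varphi\,d\mu .
\end{equation}
Indeed, both double integrals converge absolutely and the measure $M(x,y)\,dy\,d\mu(x)$ is symmetric, so both equal $-\frac12\iint(v(y)-v(x))(\varphi(y)-\varphi(x))M\,dy\,d\mu$.

We compare $x\LL$ with the operator
\[
Av(z)=\int_\RR(v(z+h)-v(z))\kappa_0(h)\,dh,\qquad\kappa_0(h)=\frac{e^{-|h|}}{2|h|},
\]
whose symbol is $-\int_0^\infty(1-\cos\xi h)e^{-h}h^{-1}dh=-\frac12\log(1+\xi^2)$. Given $z_0\in\RR$, set
\[
x_0=x(z_0),\qquad \Lambda=1+x_0^2,\qquad I=[z_0-1,z_0+1],\qquad J=[z_0-2,z_0+2].
\]
By \eqref{logs}, $x_0/2\le x\le2x_0$ on $J$. Let $\chi$ be the translate by $z_0$ of a fixed smooth cutoff, with $\chi=1$ on $I$ and support in $J$. Unless otherwise stated, constants do not depend on $z_0$. We put $H_\alpha(v)=\|v\|_\infty+\|v\|_{C^\alpha(J)}$ for $0\le\alpha<1$, where H\"older norms are taken in $z$ and $C^0$ stands for $L^\infty$.

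\begin{lem}\label{Ldec}
There are a function $c(z)$ and an integral operator $R$ such that, for $v$ bounded and locally H\"older continuous,
\begin{equation}\label{dec}
\chi x\LL v=(A-c)(\chi v)+Rv .
\end{equation}
They satisfy $c=X/2+O(1)$, $|c'|+|c''|\le C(1+X)$ and, for all bounded $v$,
\begin{equation}\label{Rest}
\|Rv\|_\infty+\|(Rv)'\|_{C^\alpha(\RR)}\le C\Lambda H_\alpha(v),\qquad0\le\alpha<1 .
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{dec} holds with $c(z)=\int(\kappa(z,w)-\kappa_0(w-z))dw$ and with the kernel
\[
R(z,w)=\chi(z)\kappa(z,w)-\chi(w)\kappa_0(w-z).
\]
By (K1), on each strip $0<\pm h\le1$ this kernel is a smooth function vanishing at $h=0$, divided by $h$. It is therefore bounded with all its derivatives, up to each side of the diagonal. Together with (K2), this gives $\int|\partial_z^jR(z,w)|dw\le C\Lambda$ for $j\le2$. Let $R_j$ be the operator with kernel $\partial_z^jR$, taken off the diagonal. Differentiating the integrals over $w<z$ and $w>z$ separately,
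\[
(Rv)'=b_0v+R_1v,\qquad (R_1v)'=b_1v+R_2v,
\]
where $b_j(z)$ is the jump of $\partial_z^jR$ across the diagonal. The functions $b_j$ vanish outside $J$ and are bounded with their derivatives. This proves \eqref{Rest}. The same argument, for the kernel $\kappa-\kappa_0$ and $v=1$, gives the bounds on $c$.
\end{proof}

\subsection{A Lyapunov function.}

\begin{lem}\label{Llyap}
For all $x>0$,
\[
\LL(x^{-2})=\frac1{2x},\qquad \LL(x^{-1})\le\frac14-\frac1{12x^2},\qquad \LL V\le3-\frac{V^2}{12}.
\]
\end{lem}

\begin{proof}
By \eqref{M} and the addition formula for $\sinh$, $M\,dy=(2x^3)^{-1}YK\,dY$, where
\[
K=\begin{cases}\coth(X-Y)+\coth(X+Y),&Y<X,\\ \coth(Y-X)+\coth(Y+X)-2\coth Y,&Y>X.\end{cases}
\]
Hence $2x^5\LL(x^{-2})=\int_0^\infty(X-Y)K\,dY$. Write $\coth=1+\omega'$ with $\omega(s)=\log(1-e^{-2s})$, and integrate by parts:
\begin{align*}
\int_0^X(X-Y)K\,dY&=\int_0^X\big(2Y+\omega(X+Y)-\omega(X-Y)\big)dY=X^2+\int_X^{2X}\omega-\int_0^X\omega,\\
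\int_X^\infty(X-Y)K\,dY&=\int_X^\infty\big(\omega(Y-X)+\omega(Y+X)-2\omega(Y)\big)dY=\int_0^X\omega-\int_X^{2X}\omega .
\end{align*}
The sum is $X^2=x^4$, which is the first formula. Next,
\[
\LL(x^{-2})=\frac2x\LL(x^{-1})+\int_0^\infty\Big(\frac1y-\frac1x\Big)^2M\,dy,
\]
and by \eqref{Mlow} the last integral is at least $2x^{-1}\coth X\int_0^1(1-s)^2s\,ds\ge1/(6x^3)$. This gives the second formula. Finally, by \eqref{Mlow} for $y<x$ and by \eqref{kappa}, \eqref{logs} for $y>x$,
\[
\LL(x)\le-2x^2\int_0^1(1-s)s^3ds+\int_0^\infty\frac{(e^{h/4}-1)e^{h/2}}{2(e^h-1)}\,dh\le-\frac{x^2}{10}+2 .
\]
Adding the two inequalities, $\LL V\le\frac94-\frac1{12}(V^2-2)$.
\end{proof}

\subsection{The comparison principle.}\label{Scomp}

A function $g$ on $[0,T)\times(0,\infty)$ is called \emph{admissible} if
\begin{itemize}
\item $g\in C([0,T);L^1(\mu))$ and $g/V\in L^\infty_{loc}((0,T);L^\infty(0,\infty))$;
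\item its time derivative is in $L^\infty_{loc}((0,T)\times(0,\infty))$;
\item at each positive time it is locally H\"older continuous in $x$, with an exponent that may depend on the time and on the compact set.
\end{itemize}

\begin{lem}\label{Lcomp}
If $g$ is admissible and $\partial_\tau g\le\LL g$ almost everywhere, then
\[
\int g_+(\tau)\,d\mu\le\int g_+(0)\,d\mu,\qquad\|g_+(\tau)\|_*\le e^{\tau/4}\|g_+(0)\|_* .
\]
In particular, \eqref{eqf} has at most one admissible solution with a given initial value.
\end{lem}

\begin{proof}
Since $M\ge0$, we have $\partial_\tau g_+\le\one_{g>0}\LL g\le\LL g_+$. By \eqref{sym}, for $0<\delta<\tau$ and compactly supported $0\le\varphi\in\Lip$,
\[
\int g_+(\tau)\varphi\,d\mu\le\int g_+(\delta)\varphi\,d\mu+\int_\delta^\tau\!\!\int g_+\,\LL\varphi\,d\mu\,ds .
\]
This extends to every $0\le\varphi\in\Lip$: multiply $\varphi$ by $\min(1,(n-|z|)_+)$ and let $n\to\infty$, using \eqref{basic} and $V\in L^2(\mu)$ for domination. The choice $\varphi=1$ and $\delta\to0$ gives the first inequality.

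For the second, take $\varphi=\min(1+x^{-2},n)$. Where $\varphi=n$ we have $\LL\varphi\le0$. Elsewhere $\LL\varphi\le\LL(x^{-2})=1/(2x)\le\varphi/4$. Apply Gronwall's lemma, then let $\delta\to0$ and $n\to\infty$.
\end{proof}

\section{Existence and regularity of the solution $f$.}

\subsection{Weak solutions.}\label{Sweak}

By a \emph{weak solution} we mean a bounded, weak-$*$ continuous map $f:[0,\infty)\to L^\infty(0,\infty)$ such that
\begin{equation}\label{weak}
\frac d{d\tau}\int f\varphi\,d\mu=\int f\,\LL\varphi\,d\mu\qquad\text{for all }\varphi\in\Lip .
\end{equation}
Every $v\in L^\infty$ is the initial value of a weak solution. To see this, let $\LL_n$ be the operator whose kernel is $M$ restricted to $\{|z|<n,\ |w|<n,\ |w-z|>1/n\}$. It is bounded on $L^\infty$, and bounded, symmetric and nonpositive on $L^2(\mu)$. Its exponential preserves positivity and constants. So $f_n(\tau)=e^{\tau\LL_n}v$ satisfies
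\begin{equation}\label{contr}
\|f_n(\tau)\|_\infty\le\|v\|_\infty,\qquad\|f_n(\tau)\|_{L^2(\mu)}\le\|v\|_{L^2(\mu)},
\end{equation}
and \eqref{weak} with $\LL_n$ in place of $\LL$. By \eqref{basic}, $\LL_n\varphi\to\LL\varphi$ in $L^1(\mu)$. By the Arzel\`a--Ascoli theorem, a subsequence of $f_n(\tau)$ converges weak-$*$ for every $\tau$. The limit is a weak solution, and it also satisfies \eqref{contr}.

\subsection{Local regularity.}

In this subsection $f$ is a weak solution with $|f|\le1$. We fix $z_0\in\RR$ and $\tau>0$, and put
\[
g=\chi xf/x_0,\qquad T=\min(\tau,2x_0).
\]
For every Schwartz function $\phi(z)$,
\begin{equation}\label{eqg}
x_0\frac d{ds}\int g(s)\phi\,dz=\int\chi f(s)\,(A-c)\phi\,dz+\int\phi\,Rf(s)\,dz .
\end{equation}
Indeed, define $\varphi$ by $\varphi\,d\mu=\chi x\phi\,dz$. By \eqref{sym} and \eqref{dec}, $\int v\LL\varphi\,d\mu=\int\chi v(A-c)\phi\,dz+\int\phi Rv\,dz$ for $v\in\Lip$. Both sides are integrals of $v$ against integrable functions, so the identity holds for all bounded $v$, and \eqref{weak} gives \eqref{eqg}.

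Let $\mathcal S_0$ be the space of Schwartz functions whose Fourier transform is supported in $\{\frac12\le|\xi|\le2\}$. Write $\psi_\eps=\eps^{-1}\psi(\cdot/\eps)$, and define $G_\sigma$ by $\widehat G_\sigma=(1+\xi^2)^{-\sigma/2}$, so that $\partial_\sigma G_\sigma=AG_\sigma$. For $\psi\in\mathcal S_0$, $0<\eps\le\frac12$ and $0\le\sigma\le4$,
\begin{equation}\label{scal}
G_\sigma*\psi_\eps=\eps^\sigma\Psi_\eps,\qquad A\psi_\eps=\log(1/\eps)\,\Theta_\eps,
\end{equation}
where
\[
\widehat\Psi=(\eps^2+\xi^2)^{-\sigma/2}\,\widehat\psi,\qquad\widehat\Theta=-\frac{\log(1+\xi^2/\eps^2)}{2\log(1/\eps)}\,\widehat\psi .
\]
If $\psi$ stays in a bounded subset of $\mathcal S_0$, so do $\Psi$ and $\Theta$, uniformly in $\eps$ and $\sigma$.

\begin{lem}\label{Lkey}
Let $\psi\in\mathcal S_0$, $0<\eps\le\frac12$, $z_1\in I$ and $\sigma=T/x(z_1)$. Then
\begin{equation}\label{key}
(g(\tau)*\psi_\eps)(z_1)=e^{-c(z_1)\sigma}\big(g(\tau-T)*G_\sigma*\psi_\eps\big)(z_1)+E,
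\end{equation}
where the first term on the right is $O(\eps^\sigma)$ and, for $0\le\alpha<1$,
\begin{equation}\label{err}
|E|\le C\eps^{1+T/(32x_0)}+C\eps^{1+\alpha}\sup_{\tau-T/2\le s\le\tau}H_\alpha(f(s)).
\end{equation}
In particular $|E|\le C\eps$. The constants are uniform for $\psi$ in bounded subsets of $\mathcal S_0$.
\end{lem}

\begin{proof}
The bound on the first term follows from \eqref{scal}, since $\sigma\le4$ and $c$ is bounded below. Let $x_1=x(z_1)$ and $c_1=c(z_1)$. For $\tau-T\le s\le\tau$, put
\[
\rho=\frac{\tau-s}{x_1}\in[0,4],\qquad\phi(s,z)=e^{-c_1\rho}(G_\rho*\psi_\eps)(z_1-z).
\]
Then $E$ is the increment of $\int g\phi\,dz$ between $s=\tau-T$ and $s=\tau$. Since $x_1\partial_s\phi=-(A-c_1)\phi$, \eqref{eqg} gives
\[
x_0\frac d{ds}\int g\phi\,dz=\int F_1\,x_1\partial_s\phi\,dz+\Lambda\int F_2\,\phi\,dz,
\]
where
\[
F_1=\Big(\frac x{x_1}-1\Big)\chi f,\qquad F_2=\frac{Rf-(c-c_1)\chi f}{\Lambda}.
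\]
Each $F_i$ differs from an affine function of $z$ by at most $CH_\alpha(f(s))|z-z_1|^{1+\alpha}$. For $Rf/\Lambda$ this follows from \eqref{Rest}. The other two terms have the form $mf$, where $m$ is supported in $J$, $m(z_1)=0$ and $\|m\|_{C^2}\le C$. For them we subtract $m'(z_1)f(s,z_1)(z-z_1)$ if $\alpha>0$, and nothing if $\alpha=0$.

The functions $\phi$ and $\partial_s\phi$ are orthogonal to affine functions. Put $\ell=\Lambda+\log(1/\eps)$. By \eqref{scal} and the bounds $\Lambda/8-C\le c_1\le C\Lambda$,
\[
x_0\Big|\frac d{ds}\int g\phi\,dz\Big|\le CH_\alpha(f(s))\,\eps^{1+\alpha}\,\ell\,\eps^\rho e^{-c_1\rho}\le CH_\alpha(f(s))\,\eps^{1+\alpha}\,\ell e^{-\ell\rho/8}.
\]
Integrate in $s$, with $|ds|\le2x_0|d\rho|$. The interval $s\ge\tau-T/2$ gives the second term of \eqref{err}. On the remaining interval $\rho\ge T/(4x_0)$, and the inequality with $\alpha=0$ gives the first term.
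\end{proof}

\begin{prop}\label{Preg}
Let $f$ be a weak solution with $|f|\le1$, and let $\tau>0$.

(i) Near $x_0$, $f(\tau)$ is H\"older continuous of every order less than $\min(1,\tau/x_0)$. For $\beta=\frac12\min(1,\tau/x_0)$, $\|f(\tau)\|_{C^\beta(I)}\le C/\beta$.

(ii) $f(\tau)$ is $C^1$ on $0<x<\tau$, and there $|\partial_xf(\tau,x)|\le CV(x)\,\tau/(\tau-x)$.

(iii) $|\LL f(\tau,x)|\le C(\tau^{-1}+V(x))$ for all $x>0$.
\end{prop}

\begin{proof}
Fix a smooth even function $\widehat\eta$, nonincreasing in $|\xi|$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\widehat\psi(\xi)=\widehat\eta(\xi)-\widehat\eta(2\xi)\ge0$. Then $\sum_{j=1}^n\psi_{2^{-j}}=\eta_{2^{-n}}-\eta$, and
\begin{equation}\label{LP}
g(\tau)=g(\tau)*\eta+\sum_{j\ge1}g_j,\qquad g_j=g(\tau)*\psi_{2^{-j}},\qquad g_j'=2^jg(\tau)*(\psi')_{2^{-j}}.
\end{equation}
The term $g(\tau)*\eta$ is bounded with all its derivatives.

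(i) Let $0<\beta<1$. On any subinterval of $I$ where $T/x\ge\beta$, Lemma \ref{Lkey} gives $|g_j|+2^{-j}|g_j'|\le C2^{-j\beta}$. There the series converges uniformly, and its increment between two points at distance $d$ is at most
\[
C\sum_j2^{-j\beta}\min(1,2^jd)\le\frac{Cd^\beta}{\beta(1-\beta)}.
\]
This proves both assertions.

(ii) Let $x_0<\tau$, so that $T>x_0$. The times $s$ in \eqref{err} satisfy $s\ge x_0/2$. By (i) at the points $z_0\pm1$, $H_{1/32}(f(s))\le C$. Therefore
\begin{equation}\label{err2}
|E|\le C\eps^{33/32}\qquad\text{if }x_0<\tau .
\end{equation}
So $|g_j'|\le C(2^{-j(T/x-1)}+2^{-j/32})$ on $I$. The series $\sum g_j'$ converges uniformly near $z_0$. At $z_0$ it is bounded by $C\tau/(\tau-x_0)$, because $T/x_0-1\ge(\tau-x_0)/\tau$. It remains to note that $dz/dx=4x\coth X\le4V$.

(iii) Let $\sigma=T/x_0\le2$. We first claim that $\|\partial_\sigma G_\sigma\|_1\le C/\sigma$. The function $G_\sigma$ is the convolution of the probability density $e_a(h)=\one_{h>0}h^{a-1}e^{-h}/\Gamma(a)$, $a=\sigma/2$, with its reflection. Since $\partial_ae_a=(\log h-\int e_a\log h\,dh)e_a$, we have $\|\partial_ae_a\|_1\le2\int|\log h|e_a\,dh\le C/a$, and the claim follows.

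By \eqref{scal}, formula \eqref{key} holds with $A\psi_\eps$ in place of $\psi_\eps$ and an error $O(\eps\log(1/\eps))$. Take $z_1=z_0$ and sum over $\eps=2^{-j}$, $1\le j\le n$:
\[
\big|\big(g(\tau)*A(\eta_{2^{-n}}-\eta)\big)(z_0)\big|\le C\|\partial_\sigma G_\sigma*(\eta_{2^{-n}}-\eta)\|_1+C\sum_jj2^{-j}\le\frac C\sigma .
\]
By (i), $g(\tau)$ is H\"older continuous with compact support, so $Ag(\tau)$ is bounded and continuous. Since $A\eta\in L^1$, letting $n\to\infty$ gives $|Ag(\tau)(z_0)|\le C/\sigma$. Also $|A(g-\chi f)(\tau,z_0)|\le C$, because $|g-\chi f|\le C|z-z_0|$. Lemma \ref{Ldec} now yields $x_0|\LL f(\tau,x_0)|\le C(x_0/T+\Lambda)$, which is (iii).
\end{proof}

\subsection{Classical solutions.}

\begin{theo}\label{Tsg}
If $v/V\in L^\infty$, equation \eqref{eqf} has a unique admissible solution $f(\tau)=P_\tau v$ on $[0,\infty)$ with $f(0)=v$. The functions $f$ and $\partial_\tau f=\LL f$ are continuous on $(0,\infty)^2$. The operators $P_\tau$ form a linear semigroup that preserves positivity, constants and $\int v\,d\mu$. For $0<\tau\le1$,
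\begin{equation}\label{smooth}
\|P_\tau v\|_\infty\le\frac{15}\tau\|v/V\|_\infty .
\end{equation}
If $v$ is bounded, then $f$ is a weak solution and, for $0<\tau\le1$,
\begin{equation}\label{anal}
\LL P_\tau v=P_{\tau/2}\LL P_{\tau/2}v,\qquad\|\LL P_\tau v\|_\infty\le\frac C\tau\|v\|_\infty .
\end{equation}
\end{theo}

\begin{proof}
Let first $v$ be bounded, and let $f$ be the weak solution of Section \ref{Sweak}. The H\"older bound of Proposition \ref{Preg}(i) is locally uniform in $(\tau,x)$. Together with weak-$*$ continuity, it shows that $f$ is continuous on $(0,\infty)^2$. By dominated convergence, so is $\LL f$. Then \eqref{weak} and \eqref{sym} give $\partial_\tau f=\LL f$ at every point. As $\tau\to0$, $f(\tau)\to v$ weakly in $L^2(\mu)$, and hence strongly by \eqref{contr}. So $f$ is admissible. Lemma \ref{Lcomp} gives uniqueness, and therefore linearity and the semigroup property. It also shows that $P_\tau$ is positive and is a contraction of $L^1(\mu)$. The conservation of $\int f\,d\mu$ is \eqref{weak} with $\varphi=1$.

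To prove \eqref{smooth}, let $0<T\le1$ and
\[
a=1-\frac\tau T,\qquad W(\tau,x)=a^2V(x)+\Big(3+\frac{12}{T^2}\Big)\tau,\qquad0\le\tau\le T .
\]
By Lemma \ref{Llyap},
\[
\partial_\tau W-\LL W\ge-\frac{2aV}T+\frac{12}{T^2}+\frac{a^2V^2}{12}=\frac1{12}\Big(aV-\frac{12}T\Big)^2\ge0 .
\]
If $|v|\le V$, Lemma \ref{Lcomp} applied to $\pm f-W$ gives $|f(T)|\le W(T)\le15/T$.

Now let only $v/V$ be bounded, and put $v_n=v\one_{|v|\le n}$. By the contraction property, $P_\tau v_n$ converges in $L^1(\mu)$, uniformly in $\tau$. The limit $f$ satisfies \eqref{smooth}, so $f(\delta)$ is bounded for $0<\delta\le1$, and $f(\tau)=P_{\tau-\delta}f(\delta)$ for $\tau\ge\delta$. Thus $f$ is admissible, and the properties above carry over.

Finally, let $|v|\le1$ and $s=\tau/2$. By Proposition \ref{Preg}(iii), the quotients $(f(s+\delta)-f(s))/\delta$ are bounded by $C(s^{-1}+V)$, so they tend to $\LL f(s)$ in $L^1(\mu)$ as $\delta\downarrow0$. Applying $P_s$ gives $\LL f(2s)=P_s\LL f(s)$. By \eqref{smooth}, $|\LL f(2s)|\le CP_s(s^{-1}+V)\le C/s$.
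\end{proof}

\section{Further properties of $f$.}

\subsection{Positivity and long time behavior.}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $f=P_\tau u_0\ge0$. If $f(\tau,x)=0$ at some point with $\tau>0$, then $0=\partial_\tau f(\tau,x)=\int f(\tau,y)M(x,y)dy$. So $f(\tau)\equiv0$, which contradicts the conservation of $\int f\,d\mu$. Hence $f>0$.

Let $s=\min(1,\tau/2)$, and let $m>0$ be the minimum of $f(\tau-s)$ on the compact set $\{V\le30/s\}$. Then $f(\tau-s)\ge m(1-sV/30)$ on $(0,\infty)$. Applying $P_s$ and \eqref{smooth} gives $f(\tau)\ge m/2$.
\end{proof}

We denote by $\bar v$ the mean value of $v$ with respect to $\mu$.

\begin{prop}\label{Pexp}
There is $\lambda>0$ such that $\|P_\tau v-\bar v\|_\infty\le Ce^{-\lambda\tau}\|v\|_\infty$ for all $v\in L^\infty$ and $\tau\ge0$.
\end{prop}

\begin{proof}
Let $\mathcal K=\{v:0\le v\le1,\ \bar v\ge\frac12\}$ and $m=\inf_{v\in\mathcal K}\inf_xP_2v$, and take a minimizing sequence $v_n$. By Proposition \ref{Preg}(i), a subsequence of $P_1v_n$ converges locally uniformly to some $v_\infty\in\mathcal K$. Since $V\to\infty$ at both ends, $\|(P_1v_n-v_\infty)/V\|_\infty\to0$. By \eqref{smooth}, $P_2v_n\to P_1v_\infty$ uniformly, so $m>0$ by Theorem \ref{T2}(i).

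If $0\le v\le1$, then $v$ or $1-v$ belongs to $\mathcal K$. Hence $P_2$ multiplies the oscillation of a bounded function by at most $1-m$. As $P_\tau$ preserves the mean and does not increase the oscillation, the result follows.
\end{proof}

\subsection{The derivative as $x\to0$.}

Proposition \ref{Preg}(ii) bounds $\partial_xf$ by $C/x$ near the origin. The monotonicity \eqref{Mmon} improves this.

\begin{prop}\label{Pzero}
For every $\gamma\in(0,1)$ there are $k,C_\gamma>0$ such that
\[
|\partial_xP_\tau v(x)|\le C_\gamma\,x^{\gamma-1}\tau^{-\gamma}\|v\|_\infty,\qquad0<\tau\le1,\quad0<x\le k\tau .
\]
\end{prop}

\begin{proof}
1.- \emph{Power functions.} For $a\in[-1,1]$ we have $\LL(x^a)=x^{a-1}j_a(z)$, where
\[
j_a(z)=\int_\RR\Big(\Big(\frac{x(z+h)}{x(z)}\Big)^a-1\Big)\kappa(z,z+h)\,dh .
\]
For $z\le0$, $Z(z)$ is comparable to $e^z$, so by \eqref{logs} the integrand and its $z$-derivative are bounded by $Ce^{-|h|/4}$. As $z\to-\infty$, the two functions in \eqref{logs} tend to $\frac12$ and $1$. Thus the integrand tends to $(e^{ah/4}-1)$ times a positive function of $h$ alone, and its $z$-derivative tends to $0$. So $j_a(z)\to j(a)$ and $\partial_zj_a\to0$, where $j$ is convex and $j(0)=0$.

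By Lemma \ref{Llyap}, $j(-1)\le-\frac1{12}$, and by convexity $j(\gamma)\ge\frac\gamma{12}$. We may therefore fix $k\le\frac18$ such that
\begin{equation}\label{pow}
x\partial_x\LL(x^\gamma)\le-\frac{\gamma(1-\gamma)}{24}x^{\gamma-1},\qquad\partial_x\LL(-x^{-1})\le0\qquad\text{for }0<x\le k .
\end{equation}

2.- \emph{Truncation.} Let $|v|\le1$, $F=P_\tau v$, $r=k\tau$ and $\tilde F(x)=F(\min(x,2r))$. By Proposition \ref{Preg}(ii) and \eqref{anal}, $|x\partial_xF|\le C$ and $|x\partial_x\LL F|\le C/\tau$ for $x\le2r$. For $x\le r$,
\[
\LL\tilde F(x)=\LL F(x)+\int_{2r}^\infty(\tilde F-F)(y)M(x,y)\,dy .
\]
In this integral $w-z\ge4\log2>1$, so $|x\partial_xM(x,y)|\le CM(x,y)\le CM(r,y)$ by (K2) and \eqref{Mmon}. Also $\int_{2r}^\infty M(r,y)dy\le C/r$ by (K2). Hence $|x\partial_x\LL\tilde F|\le C/r$ on $(0,r]$.

3.- \emph{Maximum principle.} For $\eps>0$, let
\[
Q(x)=B(x/r)^\gamma-\eps/x\pm\tilde F(x).
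\]
If $B$ is large, depending only on $\gamma$, then $Q$ is increasing on $[r,\infty)$, and by \eqref{pow} and step 2, $\LL Q$ is strictly decreasing on $(0,r]$. Because of the term $-\eps/x$, $Q$ is also increasing near $0$.

Suppose that $Q$ is not nondecreasing. Then $Q(x)-Q(x')$ attains a positive maximum over $x<x'$, at a pair with $x'\le r$. By maximality, $Q(y)\le Q(x)$ for $y\le x'$, and $Q(y)\ge Q(x')$ for $y\ge x$. It follows that
\[
(Q(y)-Q(x))M(x,y)\le(Q(y)-Q(x'))M(x',y)\qquad\text{for all }y\ne x,x' .
\]
For $x<y<x'$ this is clear from the signs of the two sides. For $y<x$ and $y>x'$ it follows from \eqref{Mmon} and $Q(x)>Q(x')$. Integration gives $\LL Q(x)\le\LL Q(x')$, a contradiction. So $Q$ is nondecreasing for both signs, and $\eps\to0$ gives $|\partial_xF|\le B\gamma r^{-\gamma}x^{\gamma-1}$ on $(0,r]$.
\end{proof}

\subsection{A discontinuous initial value.}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
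Here the constants may depend on $x_0$. Let $\tau\le2x_0$, so that $T=\tau$. Apply Lemma \ref{Lkey} at $z_1=z_0$, where $\sigma=\tau/x_0$, to the derivative $\psi'$ of the function in \eqref{LP}. We have $g(0,z)=\one_{z<z_0}+O(|z-z_0|)$. With $\Psi$ as in \eqref{scal},
\[
\big(g(0)*G_\sigma*(\psi')_\eps\big)(z_0)=\eps^\sigma\Big(\int_0^\infty\Psi'+O(\eps)\Big)=\eps^\sigma\big(-\Psi(0)+O(\eps)\big).
\]
Since $\widehat\psi\ge0$, $\Psi(0)$ is bounded below by a positive constant. Therefore, for some $m>0$,
\begin{equation}\label{lower}
\big(g(\tau)*(\psi')_\eps\big)(z_0)\le-m\eps^\sigma+C\eps^{1+\sigma}+|E| .
\end{equation}
If $f(\tau)$ is H\"older continuous of order $\beta$ at $x_0$, the left side is $O(\eps^\beta)$, because $\int\psi'=0$. When $\sigma<1$, the bound $|E|\le C\eps$ then forces $\beta\le\sigma$. When $1<\sigma\le2$, \eqref{LP}, \eqref{err2} and \eqref{lower} give
\[
\partial_zg(\tau,z_0)\le C-m\sum_{j\ge1}2^{-j(\sigma-1)},
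\]
which tends to $-\infty$ as $\sigma\downarrow1$. This proves (ii).

If (iii) failed, the continuous functions $f(\tau)$ would converge uniformly on $(x_0/2,2x_0)$ as $\tau\to0$. This is impossible, since $u_0$ has a jump at $x_0$.
\end{proof}

\section{The pair $(u,p_c)$.}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
1.- \emph{Estimates of $f(\tau)=P_\tau u_0$.} Let $a=\sup_{x>1}|u_0|$ and $b=\sup_{x<1}x^\theta|u_0|$. For $\tau\le1$,
\[
|u_0|\le a+bx^{-\theta}\le a+b\tau^{-\theta}(1+\tau V),
\]
so \eqref{smooth} gives $\|f(\tau)\|_\infty\le a+16b\tau^{-\theta}$. For $\tau\ge1$, Proposition \ref{Pexp} applied to $f(1)$ gives $\|f(\tau)-\bar u_0\|_\infty\le Ce^{-\lambda\tau}(a+b)$. Since $|\bar u_0|\le C\|u_0\|_*$, this proves \eqref{Tsup}, and also
\begin{equation}\label{osc}
\|f(s)-\bar u_0\|_\infty\le Cs^{-\theta}e^{-\lambda s/2}\tn{u_0}\qquad\text{for all }s>0 .
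\end{equation}

Estimate \eqref{TL1} is Lemma \ref{Lcomp} for $\pm f$. For bounded data, continuity in $L^1_*$ follows from boundedness and continuity in $L^1(\mu)$. Since $\theta<1$, the truncations of $u_0$ converge to $u_0$ in $L^1_*$, and \eqref{TL1} gives $f\in C([0,\infty);L^1_*)$.

For the remaining estimates, write $f(\tau)-\bar u_0=P_{\tau-s}(f(s)-\bar u_0)$ and use \eqref{osc}. Let $T=\frac12\min(\tau,1)$.
\begin{itemize}
\item With $s$ arbitrarily small, Proposition \ref{Preg} gives the stated H\"older and $C^1$ regularity.
\item With $s=\tau-T$, \eqref{anal} gives \eqref{Tdt}, and Proposition \ref{Pzero} gives \eqref{Tdx} for $x\le kT$.
\item For $kT<x<\tau$, take $s=(\tau-x)/2$. Proposition \ref{Preg}(ii) gives
\[
|\partial_xf(\tau,x)|\le CV(x)\,\tau(\tau-x)^{-1-\theta}\tn{u_0}.
\]
In this range $V(x)\le C_\gamma(x^{\gamma-1}\tau^{-\gamma}+x)$, so \eqref{Tdx} follows.
\end{itemize}

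2.- \emph{The change of time.} Put
\begin{equation}\label{q}
N(\tau)=\int_0^\infty f(\tau)\,\nu\,dx,\qquad q(\tau)=p_0+N(0)-N(\tau).
\end{equation}
By step 1 and $\nu\in L^1$, the function $N$ is continuous and bounded on $[0,\infty)$, and $C^1$ on $(0,\infty)$ with $N'=\int\LL f\,\nu\,dx$. Let $\tau^*>0$ be the first zero of $q$, or $\tau^*=\infty$ if there is none. The integral
\[
t(\tau)=\int_0^\tau\frac{ds}{q(s)}
\]
tends to infinity as $\tau\to\tau^*$. Indeed, $q$ is bounded, and if $\tau^*<\infty$ then $q(s)\le C(\tau^*-s)$ near $\tau^*$. So the inverse function $\tau(t)$ is defined on $[0,\infty)$. Set
\[
u(t)=f(\tau(t)),\qquad p_c(t)=q(\tau(t))=\tau'(t).
\]
Then $p_c$ is positive and bounded, $\partial_tu=p_c\LL u$, and $p_c'=-p_cN'(\tau(t))$. These are \eqref{equ} and \eqref{eqp}. The regularity and the estimates of $u$ are those of $f$. The assertion on $\int\varphi u\,dx$ follows from \eqref{Tdt} by dominated convergence. The energy is conserved by Theorem \ref{Tsg}, and the mass by \eqref{q}.

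3.- \emph{Uniqueness.} Let $(u,p_c)$ be any pair in the stated class that satisfies \eqref{equ}, \eqref{eqp} almost everywhere, with the same initial value, and define $\tau(t)$ by \eqref{tau}. By Lemma \ref{Lcomp}, $u(t)=P_{\tau(t)}u_0$. Equation \eqref{eqp} then says that $p_c(t)+N(\tau(t))$ is constant. So $\tau'=q(\tau)>0$, and $\tau(t)$ is the function of step 2.
\end{proof}

\end{document}
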